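\documentclass[11pt,a4paper,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title[A direct proof of the curvature estimate for stable $H$-surfaces]
{A direct proof of the general curvature estimate for stable $H$-surfaces in 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C42}
\keywords{constant mean curvature, stability, curvature estimates, Codazzi equation, geodesic polar coordinates}

\begin{abstract}
We give a short and elementary proof of the curvature estimate of Rosenberg, Souam and Toubiana for stable $H$-surfaces in 3-manifolds of bounded sectional curvature. It consists of two computations in geodesic polar coordinates on the surface, and it shows that the universal constant can be taken to be $200$. The ambient manifold need not be complete, and its curvature has to be bounded only along the surface.
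\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma\looparrowright (M,g)$ be a connected surface immersed in a smooth Riemannian 3-manifold, and suppose that it carries a global unit normal $N$. We write $A$ for the second fundamental form, $k_1,k_2$ for the principal curvatures and $H=(k_1+k_2)/2$. If $H$ is constant, $\Sigma$ is called an \emph{$H$-surface}. It is called \emph{stable} if
\begin{equation}\label{Eq.stable}
\int_\Sigma \bigl(|A|^2+\Ric(N,N)\bigr)u^2\le \int_\Sigma|\nabla u|^2
\end{equation}
for all smooth $u$ with compact support in the interior of $\Sigma$.

Distances are intrinsic. As usual, $d(p,\partial\Sigma)$ is the supremum of the radii for which the closed ball about $p$ is a compact subset of the interior of $\Sigma$. It is infinite if $\Sigma$ is complete without boundary.

The first curvature estimate for minimal graphs is due to Heinz \cite{Heinz}, in 1952. Schoen \cite{Sch} treated stable minimal surfaces in 3-manifolds in 1983. B\'erard and Hauswirth \cite{BH} passed to stable $H$-surfaces of space forms in 1999, and Zhang \cite{Zh}, building on Colding and Minicozzi \cite{CM}, to general 3-manifolds in 2005. The constants of Schoen and Zhang involve the covariant derivative of the ambient curvature tensor.

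In 2009, Rosenberg, Souam and Toubiana \cite{RST} showed that a bound on the sectional curvature $K_M$ is enough. They argue by blow-up. Their proof uses an injectivity radius estimate, $C^{1,\alpha}$ harmonic coordinates, Schauder theory, the construction of a stable limit surface, and the classification of complete stable $H$-surfaces in $\R^3$. It gives no value for the constant. The later versions of Meeks and P\'erez \cite{MP}, for one-sided surfaces, and of Miranda \cite{Mir}, for hypersurfaces, also proceed by blow-up.

Here we prove the theorem of \cite{RST} without any of these tools, in the following slightly stronger form.

\begin{mainthm}
Let $\Sigma\looparrowright M$ be a stable $H$-surface with trivial normal bundle in a smooth Riemannian 3-manifold. Suppose that all sectional curvatures of $M$ at points of $\Sigma$ satisfy $|K_M|\le\Lambda<+\infty$. Then, for every interior point $p$ of $\Sigma$,
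\begin{equation*}
|A(p)|\le \frac{200}{\min\bigl\{d(p,\partial\Sigma),\frac{\pi}{2\sqrt\Lambda}\bigr\}}.
\end{equation*}
\end{mainthm}

Besides \eqref{Eq.stable}, we use only the Gauss and Codazzi equations and Sturm's comparison theorem. The idea is to follow the averages of $\phi=|k_1-k_2|/2$ over geodesic circles. Let $L(r)$ be the length of the circle of radius $r$. Inserting $\eta(r)\sqrt{r/L(r)}$ in \eqref{Eq.stable}, we find that the averages of $\phi^2$ obey a stability inequality on a \emph{flat} disk (Lemma \ref{L.stability}). In particular no area estimate is needed. Averaging the Codazzi equation, we find that they cannot decrease quickly away from a point where $\phi$ is nearly maximal (Lemma \ref{L.codazzi}). A linear cutoff in the first lemma bounds $H$. A logarithmic cutoff, together with the second lemma, bounds $\phi$.

Several of the ideas are borrowed. Radial test functions in geodesic polar coordinates go back to Pogorelov \cite{Pog}, and were developed by Kawai \cite{Kaw} and by Colding and Minicozzi \cite{CM}. Mazet \cite{Maz} and B\'erard and Castillon \cite{BC} used them below the conjugate radius to bound $H$, as we do. The factor $L^{-1/2}$ is Liouville's substitution, familiar from Hardy's inequality; for a different use of that inequality on stable surfaces, see Stryker \cite{Str}. Lemma \ref{L.codazzi} is a perturbed mean value property for Hopf's quadratic differential \cite{Hopf}. The selection of a nearly maximal point is that of Choi and Schoen \cite{CS}, and also occurs in \cite{RST}. The closest overall scheme is that of \cite{CM} and \cite{Zh}, where an area bound gives small total curvature, which in turn gives a pointwise bound. Our contribution is to replace these steps by the two lemmas, which we have not seen elsewhere in this form.

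For complete surfaces we obtain the following, in which the compact case does not involve the diameter (compare \cite[Corollary 1.1]{RST}).

\begin{cor}
If, in the Main Theorem, $\Sigma$ is complete without boundary, compact or not, then $|A|\le128\sqrt\Lambda$ on $\Sigma$.
\end{cor}

\begin{proof}
We have $d(p,\partial\Sigma)=+\infty$ and $400/\pi<128$.
\end{proof}

\section{Proof of the Main Theorem}

Two operations have to be avoided when only $|K_M|$ is bounded. The first is to differentiate the Codazzi equation, as in Simons' identity, since this introduces derivatives of the ambient curvature. The second is to differentiate the metric in the angular direction of polar coordinates: an example in \cite[Section 2]{RST} shows that curvature bounds do not control this derivative. Averaging over circles avoids both.

Let $K$ be the Gauss curvature of $\Sigma$ and $B=A-Hg$ the traceless part of $A$. Set
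\begin{equation*}
\phi=\tfrac12|k_1-k_2|,\qquad \kappa=\sqrt{H^2+\Lambda}.
\end{equation*}
The eigenvalues of $B$ are $\pm\phi$, so $|A|^2=2H^2+2\phi^2$ and $\det A=H^2-\phi^2$. The Gauss equation gives
\begin{equation}\label{Eq.gauss}
H^2-\phi^2-\Lambda\le K\le\kappa^2 .
\end{equation}
The eigenvalues of $\Ric$ along $\Sigma$ lie in $[-2\Lambda,2\Lambda]$. Since $H$ is constant, the trace of the Codazzi equation reads $\dv B=\pm\Ric(N,\cdot)|_{T\Sigma}$. Hence
\begin{equation}\label{Eq.codazzi}
|\dv B|\le2\Lambda .
\end{equation}
Finally, \eqref{Eq.stable} implies
\begin{equation}\label{Eq.stable2}
\int \bigl(2\phi^2+2H^2-2\Lambda\bigr)u^2\le\int|\nabla u|^2 .
\end{equation}
These three inequalities are all that we retain from the immersion.

\medskip

Consider a point $x\in\Sigma$ and a radius $R$ with
\begin{equation}\label{Eq.radius}
0<R<\min\bigl\{d(x,\partial\Sigma),\pi/\kappa\bigr\}.
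\end{equation}
Since $K\le\kappa^2$, the exponential map of $\Sigma$ at $x$ is a local diffeomorphism on an open disk $D\subset T_x\Sigma$ of radius slightly larger than $R$. We pull back the metric and $B$ to $D$, keeping the same notation. Then \eqref{Eq.gauss} and \eqref{Eq.codazzi} hold on $D$. So does \eqref{Eq.stable2}, for Lipschitz functions with compact support in $D$. This last fact is standard, and we recall its proof in the Appendix (Proposition \ref{P.lift}).

In polar coordinates the metric of $D$ is $dr^2+G(r,\theta)^2d\theta^2$, where $G_{rr}=-KG$, and $G/r$ is smooth in $(r,\theta)$ up to $r=0$ and equals $1$ there. Define the length of a circle and the average over it by
\begin{equation*}
L(r)=\int_0^{2\pi}G\,d\theta,\qquad \av{f}(r)=\frac1{L(r)}\int_0^{2\pi}f\,G\,d\theta .
\end{equation*}
Thus
\begin{equation}\label{Eq.L}
L'/L=\av{G_r/G},\qquad L''/L=-\av{K}.
\end{equation}

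\begin{lem}\label{L.stability}
Let $x$ and $R$ satisfy \eqref{Eq.radius}. For every Lipschitz function $\eta$ on $[0,R]$ with $\eta(R)=0$,
\begin{equation*}
\int_0^R\Bigl(\tfrac32\av{\phi^2}+\tfrac94\kappa^2-5\Lambda\Bigr)\eta^2\,r\,dr\le\int_0^R(\eta')^2\,r\,dr .
\end{equation*}
\end{lem}

\begin{proof}
Put $y=L'/L$. We first note that
\begin{equation}\label{Eq.hardy}
r^{-2}-y^2\le\kappa^2 .
\end{equation}
This is obvious if $\kappa r\ge1$. If $0<\kappa r<1$, Sturm comparison gives $G_r/G\ge\kappa\cot\kappa r$. Hence $y\ge\kappa\cot\kappa r>0$, and $\kappa^2+y^2\ge\kappa^2/\sin^2\kappa r\ge r^{-2}$. If $\kappa=0$, it gives $y\ge 1/r$.

The function $r/L$ is smooth and positive on $[0,R]$, with logarithmic derivative $z=1/r-y$. Take $u=\eta\sqrt{r/L}$ for $r\le R$, and $u=0$ elsewhere. The left side of \eqref{Eq.stable2} is then
\begin{equation*}
\int_0^R\bigl(2\av{\phi^2}+2H^2-2\Lambda\bigr)\eta^2\,r\,dr .
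\end{equation*}
As $rz\eta^2$ vanishes at $0$ and at $R$, an integration by parts shows that the right side is
\begin{equation*}
\int_0^R\Bigl(\eta'+\frac z2\,\eta\Bigr)^2r\,dr
=\int_0^R(\eta')^2\,r\,dr+\int_0^R\Bigl(\frac{z^2}4-\frac{(rz)'}{2r}\Bigr)\eta^2\,r\,dr .
\end{equation*}
Using $y'=L''/L-y^2$, and then \eqref{Eq.L}, \eqref{Eq.gauss} and \eqref{Eq.hardy}, we get
\begin{equation*}
\frac{z^2}4-\frac{(rz)'}{2r}=\frac{L''}{2L}+\frac{r^{-2}-y^2}{4}
\le\frac{\av{\phi^2}-H^2+\Lambda}{2}+\frac{\kappa^2}4 .
\end{equation*}
Move this term to the left side and substitute $H^2=\kappa^2-\Lambda$.
\end{proof}

\begin{lem}\label{L.codazzi}
Let $x$ satisfy \eqref{Eq.radius} with $R=1$. Suppose that $|K|\le1$ and $\phi\le1$ on the closed ball of radius $1$ about $x$. Then
\begin{equation*}
\av{\phi}(r)\ge\phi(x)-2\Lambda-\tfrac35r^2\qquad\text{for }0<r\le1 .
\end{equation*}
\end{lem}

\begin{proof}
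Let $e_1=\partial_r$, $e_2=G^{-1}\partial_\theta$ and $h=G_r/G$. This frame is parallel along the rays, and $\nabla_{e_2}e_1=he_2$, $\nabla_{e_2}e_2=-he_1$. With $a=B(e_1,e_1)=-B(e_2,e_2)$ and $b=B(e_1,e_2)$, we therefore have
\begin{equation*}
(\dv B)(e_1)=a_r+2ha+\frac{b_\theta}G,\qquad
(\dv B)(e_2)=b_r+2hb-\frac{a_\theta}G .
\end{equation*}
In terms of $w=e^{-2i\theta}(a-ib)$, these two equations become
\begin{equation}\label{Eq.CR}
(Gw)_r+iw_\theta=(2-G_r)\,w+Gf,
\end{equation}
where $f=e^{-2i\theta}(\dv B)(e_1-ie_2)$. Here $|w|=\phi$, and $|f|\le2\Lambda$ by \eqref{Eq.codazzi}.

Rotating an orthonormal frame by $\theta$ multiplies $a-ib$ by $e^{2i\theta}$. So, as $r\to0$, the function $w$ tends uniformly to a constant of modulus $\phi(x)$, and so does its average $m=\av{w}$. When we integrate \eqref{Eq.CR} in $\theta$, the term $iw_\theta$ disappears and we are left with
\begin{equation*}
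m'=\av{cw+f},\qquad\text{where}\quad c=\frac2G-\frac{G_r}G-\frac{L'}L .
\end{equation*}

Since $|K|\le1$, Sturm comparison gives $\sin r\le G\le\sinh r$ and $\cot r\le G_r/G\le\coth r$. By \eqref{Eq.L}, the latter bounds also hold for $L'/L$. Hence
\begin{equation*}
-2\tanh\frac r2=\frac2{\sinh r}-2\coth r\le c\le\frac2{\sin r}-2\cot r=2\tan\frac r2 .
\end{equation*}
For $r\le1$ this yields $|c|\le2r\tan\frac12\le\frac65r$, and so $|m'|\le\frac65r+2\Lambda$. We conclude by integrating, since $\av{\phi}\ge|m|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Fix $\rho$ with $0<\rho<\min\bigl\{d(p,\partial\Sigma),\frac\pi{2\sqrt\Lambda}\bigr\}$. It suffices to show that $\rho|A(p)|\le200$.

\medskip
\noindent\emph{Step 1: $\kappa\rho<\pi$.}
Otherwise $\Lambda\le\pi^2/(4\rho^2)\le\kappa^2/4$, so that $\frac94\kappa^2-5\Lambda\ge\kappa^2$. Moreover $x=p$ and $R=3/\kappa$ satisfy \eqref{Eq.radius}. Lemma \ref{L.stability} with $\eta=R-r$ gives $\kappa^2R^4/12\le R^2/2$. This says $9\le6$, which is absurd.

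\medskip
\noindent\emph{Step 2: $\rho\,\phi(p)<141$.}
We may assume $\phi(p)>0$. Let $x$ maximize the function $(\rho-d(p,\cdot))\,\phi$ on the closed ball of radius $\rho$ about $p$, and put $R=\rho-d(p,x)$. Then $0<\rho\,\phi(p)\le R\,\phi(x)$, and $x$ and $R$ satisfy \eqref{Eq.radius} by Step 1. Stability and the products $\rho\phi$, $R\phi$, $\kappa\rho$, $\Lambda\rho^2$ are unchanged when the metric of $M$ is multiplied by a constant. We may thus assume that $\phi(x)=\frac{19}{20}$. As $\frac{19}{20}e^5<141$, it is enough to prove that $T=\log R$ is less than $5$.

Suppose that $T\ge5$, so that $R>100$. Then $\kappa<\pi/R<\frac1{30}$ and $\Lambda\le\kappa^2<\frac1{900}$. On the closed ball of radius $1$ about $x$, the choice of $x$ gives
\begin{equation*}
\phi\le\frac{R}{R-1}\,\phi(x)<\frac{24}{25},
\end{equation*}
and hence $|K|\le1$ by \eqref{Eq.gauss}. Lemma \ref{L.codazzi} now shows that $\av\phi\ge\frac9{10}-\frac35r^2>0$ for $r\le1$. Since $\av{\phi^2}\ge\av{\phi}^2$,
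\begin{equation}\label{Eq.lower}
\frac32\int_0^1\av{\phi^2}\,r\,dr\ge\frac32\int_0^1\Bigl(\frac9{10}-\frac35r^2\Bigr)^2r\,dr=0.2925 .
\end{equation}

Apply Lemma \ref{L.stability} with $\eta=\min\{T,\log(R/r)\}$. This function equals $T$ on $[0,1]$, and
\begin{equation*}
\int_0^R(\eta')^2\,r\,dr=T,\qquad
\int_0^R\eta^2\,r\,dr\le\int_0^R\log^2\Bigl(\frac Rr\Bigr)\,r\,dr=\frac{R^2}4 .
\end{equation*}
Because $\frac94\kappa^2-5\Lambda\ge-3\Lambda$ and $\Lambda R^2\le\pi^2/4$, we deduce from \eqref{Eq.lower} that
\begin{equation*}
0.2925\,T^2\le T+\tfrac34\Lambda R^2\le T+2 .
\end{equation*}
This is false for $T\ge5$, and Step 2 is proved.

\medskip
Since $H^2\le\kappa^2$, the two steps give
\begin{equation*}
\rho^2|A(p)|^2=2\rho^2H^2+2\rho^2\phi(p)^2<2\pi^2+2\cdot141^2<200^2 .\qedhere
\end{equation*}
\end{proof}

\begin{rem}
No completeness of $M$ was used. The Main Theorem therefore also contains the local estimate \cite[Theorem 2.5]{RST}, with no dependence on the distance from $\Sigma$ to the boundary of the ambient region.
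\end{rem}

\section{Applications}

Let $\Pi:M^3\to M^2$ be a Riemannian submersion whose fibers are the integral curves of a unit Killing field $\xi$. As in \cite{RST}, an \emph{$H$-section} over a domain $\Omega\subset M^2$ is an $H$-surface that is the image of a section $s:\Omega\to M^3$. For these surfaces the Main Theorem becomes an explicit estimate of Heinz type.

\begin{thm}
Let $\Sigma=s(\Omega)$ be a smooth $H$-section along which the ambient sectional curvatures are at most $\Lambda$ in absolute value. Then, for every $q\in\Omega$,
\begin{equation*}
|A(s(q))|\le\frac{200}{\min\bigl\{d(q,\partial\Omega),\frac\pi{2\sqrt\Lambda}\bigr\}} .
\end{equation*}
\end{thm}

\begin{proof}
Since $\Pi\circ s$ is the identity, $\Sigma$ is transverse to $\xi$, and it has a unit normal with $v=g(N,\xi)>0$. The flow of $\xi$ preserves mean curvature, so $\Delta v+(|A|^2+\Ric(N,N))v=0$. The right side of \eqref{Eq.stable} then exceeds the left side by $\int v^2|\nabla(u/v)|^2\ge0$, and $\Sigma$ is stable. The diffeomorphism $\Pi:\Sigma\to\Omega$ does not increase lengths, so $d(s(q),\partial\Sigma)\ge d(q,\partial\Omega)$. Now apply the Main Theorem.
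\end{proof}

\section{Appendix}

We check that stability passes to the disk $D$ of Section 2. This is usually deduced from the existence of a positive Jacobi function \cite{FCS}. The argument below solves no equation. It pushes test functions down, as is done for Riemannian coverings; see for instance \cite{BMP}.

\begin{prop}\label{P.lift}
Let $P:D\to S$ be a local isometry between Riemannian surfaces without boundary, and let $V$ be a continuous function on $S$. If $\int_SVv^2\le\int_S|\nabla v|^2$ for all $v\in C_0^\infty(S)$, then
\begin{equation*}
\int_D(V\circ P)\,u^2\le\int_D|\nabla u|^2
\end{equation*}
for all Lipschitz functions $u$ with compact support in $D$.
\end{prop}

\begin{proof}
By smoothing, the hypothesis extends to Lipschitz functions with compact support. Define
\begin{equation*}
v(q)=\Bigl(\sum_{P(\tilde q)=q}u(\tilde q)^2\Bigr)^{1/2}.
\end{equation*}
As $\operatorname{supp}u$ is compact, every point of $S$ has a neighborhood $U$ with finitely many local inverses $\sigma_1,\dots,\sigma_k:U\to D$ of $P$, whose images are disjoint and cover $P^{-1}(U)\cap\operatorname{supp}u$. On $U$, the function $v$ is the Euclidean norm of $(u\circ\sigma_1,\dots,u\circ\sigma_k)$. It follows that $v$ is Lipschitz, has support in $P(\operatorname{supp}u)$, and satisfies $|\nabla v|^2(q)\le\sum_{P(\tilde q)=q}|\nabla u|^2(\tilde q)$ almost everywhere. Therefore
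\begin{equation*}
\int_D(V\circ P)\,u^2=\int_SVv^2\le\int_S|\nabla v|^2\le\int_D|\nabla u|^2 .\qedhere
\end{equation*}
\end{proof}

\end{document}
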